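# Simplex subgroups of Euclidean reflection groups: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin classified the inclusions between reflection groups of Euclidean Coxeter simplices. We give a short proof that uses only textbook facts about root systems and no prior classification of subsystems or subgroups. Their theorem has exceptions as printed. We determine all the exceptions and prove the theorem in every other case.

## 1. Introduction

A *simplex group* is the group generated by the reflections in the facets of a Coxeter simplex in $V=\mathbb R^n$. Its *type* is its Coxeter diagram, with $\tilde B_2=\tilde C_2$ and $\tilde D_3=\tilde A_3$. A point is *special* for the group if every mirror is parallel to a mirror through that point. Two subgroups of $G$ are *equivalent* if an automorphism of $G$ takes one to the other.

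Enlarging a Coxeter simplex by an integer factor $k\ge1$ about a special vertex gives a subgroup of index $k^n$. We call this inclusion a *dilation*. Tables 2 and 3 of [FT] list the following further inclusions, with indices in parentheses and $n\ge3$:

$$
\begin{gathered}
\tilde C_2\supset\tilde C_2\ (2),\quad \tilde G_2\supset\tilde G_2\ (3),\quad \tilde F_4\supset\tilde F_4\ (4),\quad \tilde B_n\supset\tilde C_n\ (2^{n-1}),\quad \tilde C_n\supset\tilde B_n\ (2),\\
\tilde B_n\supset\tilde D_n\ (2),\quad \tilde G_2\supset\tilde A_2\ (2),\quad \tilde F_4\supset\tilde B_4\ (3),\\
\tilde E_7\supset\tilde A_7\ (144),\quad \tilde E_8\supset\tilde D_8\ (270),\quad \tilde E_8\supset\tilde A_8\ (5760).
\end{gathered}\tag{L}
$$

The main theorem of Felikson and Tumarkin [FT, Theorem 1; we refer to the arXiv version] makes two assertions about simplex groups $H\subseteq G$.

- **(I)** There is a chain from $G$ to $H$ whose steps are dilations or inclusions from (L).
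- **(II)** The index $[G:H]$ determines $H$ up to equivalence.

Neither holds without exception. Assertion (I) needs one more inclusion,

$$\tilde F_4\supset\tilde C_4\ (6).\tag{$*$}$$

Assertion (II) can fail even when the type of $H$ is fixed; §6 gives a planar example. The complete statement is as follows.

**Theorem.** *Let $G$ be a simplex group in $\mathbb R^n$.*

**(a)** *The simplex groups $H\subseteq G$ have exactly the types and indices $mk^n$, $k=1,2,\dots$, given by Table 1.*

**(b)** *For each row and each $k$, these subgroups form one equivalence class, except where the table indicates two. When there are two, the subgroups in one class share a special point with $G$ and those in the other do not. Equivalent subgroups are conjugate by an isometry normalising $G$.*

**(c)** *There is a chain from $G$ to $H$ of at most four steps, each a dilation, an inclusion from* (L), *or $(*)$. The step $(*)$ is unavoidable exactly when $G$ has type $\tilde F_4$, $H$ has type $\tilde C_4$, and the index is $6k^4$ with $k$ odd.*

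**Table 1.** Here $n\ge3$ in the rows for $\tilde B_n$ and $\tilde C_n$. The last column refers to Lemma 1.

| $G$ | $H$ | $m$ | two classes when | $S$ |
|---|---|---|---|---|
| any | same type | $1$ | never | $\Phi$ |
| $\tilde C_2,\ \tilde G_2,\ \tilde F_4$ | same type | $2,\ 3,\ 4$ resp. | never | $\Phi'$ |
| $\tilde B_n$ | $\tilde C_n$ | $2^{n-1}$ | never | $\Phi'$ |
| $\tilde B_n$ | $\tilde D_n$ | $2$ | $k$ even | $\Phi_\ell$ |
| $\tilde C_n$ | $\tilde B_n$ | $2$ | never | $\Phi'$ |
| $\tilde C_n$ | $\tilde D_n$ | $4$ | never | $\Phi_s$ |
| $\tilde G_2$ | $\tilde A_2$ | $2$ | $3$ divides $k$ | $\Phi_\ell$ |
| $\tilde G_2$ | $\tilde A_2$ | $6$ | never | $\Phi_s$ |
| $\tilde F_4$ | $\tilde B_4$ | $3$ | $k$ even | $B_4$ |
| $\tilde F_4$ | $\tilde B_4$ | $12$ | never | $C_4'$ |
| $\tilde F_4$ | $\tilde C_4$ | $6$ | never | $C_4$ |
| $\tilde F_4$ | $\tilde C_4$ | $24$ | always | $B_4'$ |
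| $\tilde F_4$ | $\tilde D_4$ | $6$ | $k$ even | $\Phi_\ell$ |
| $\tilde F_4$ | $\tilde D_4$ | $24$ | never | $\Phi_s$ |
| $\tilde E_7$ | $\tilde A_7$ | $144$ | $k$ even | $A_7$ |
| $\tilde E_8$ | $\tilde D_8$ | $270$ | $k$ even | $D_8$ |
| $\tilde E_8$ | $\tilde A_8$ | $5760$ | $3$ divides $k$ | $A_8$ |

No $m$ is divisible by the $n$-th power of a prime, so the index determines both $m$ and $k$. Thus (II) holds except in the two-class cases and for the indices $6k^4$ and $24k^4$ in $\tilde F_4$.

### Previous work and what is new

The proof in [FT] starts from Dynkin's tables of closed root subsystems [Dy], which build on [BdS], and extends them to non-closed subsystems. It then uses nine further lemmas and a rearrangement of chains of maximal subgroups.

Dyer and Lehrer [DL] later parametrised all reflection subgroups of affine Weyl groups in terms of finite root data. They also gave a case-free proof of the algorithm that produces the types of finite subsystems. Maximal subsystems are classified in greater generality in [RV] and [Ha]. The shortest route I know through this literature combines [DL] with the conjugacy classification of finite subsystems [Dy, Os]. It still leaves the equivalence classes of affine subgroups to be counted.

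The proof below replaces both inputs by short direct arguments.

1. We write the subgroup as an affine Weyl group about *its own* special point and compare mirrors. This gives, in a few lines, the case of the Dyer–Lehrer parametrisation that we need. It also gives the chain directly, without maximal subgroups.
2. We fix the smaller finite root system and reconstruct the larger one. This gives the possible types and their uniqueness together. The idea comes from the gluing theory of root lattices [CS, Ch. 4].
3. The remaining freedom lies in an abelian group of order at most four, from which we read off the classes.

What is new is this proof and, as far as I know, the exact count in (b). The inclusion $(*)$ is not new. It underlies the subsystem $D_5^{(2)}\subset E_6^{(2)}$, which Roy and Venkatesh [RV] observed to be missing from the related list in [FRT]. The paper [FRT] itself says only that "most" embeddings are distinguished by their indices.

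## 2. Standard facts

Root systems are reduced and crystallographic, and they span $V$. In particular, *subsystems have full rank*; they need not be closed. For a root system $R$, write $W(R)$ for its Weyl group, $O(R)$ for the group of orthogonal maps preserving it, and $R^\vee$ for its dual. Put

$$R^*=\{x\in V:(\beta,x)\in\mathbb Z\text{ for all }\beta\in R\}.$$

For $v\in V$, let $\Gamma(R,v)$ be the group generated by the reflections in the hyperplanes

$$(\beta,x-v)=j\qquad(\beta\in R,\ j\in\mathbb Z),\tag{1}$$

and put $\Gamma(R)=\Gamma(R,0)$. We use the following facts from [Bo, Ch. V §3, Ch. VI §§1, 2, 4, and the Plates].

**(F1)** The simplex groups are exactly the groups $\Gamma(R,v)$ with $R$ irreducible. If $R$ has type $X_n$, the group has type $\tilde X_n$. Its mirrors are exactly the hyperplanes (1), and its special points form the set $v+R^*$. Its group of linear parts is $W(R)$ and its translation lattice is $\mathbb ZR^\vee$.

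**(F2)** Up to similarity, the irreducible root systems are $A_n,\dots,G_2$, with their usual coordinates, Cartan determinants and Weyl group orders. There are at most two root lengths, and $W(R)$ is transitive on the roots of each length. The short roots generate $\mathbb ZR$. If two non-proportional roots make an angle $\theta\ne\pi/2$, the ratio of their squared lengths is $(4\cos^2\theta)^{\pm1}$.

Suppose $R$ has two lengths. Let $R_\ell$ and $R_s$ be its sets of long and short roots, and let $r\in\{2,3\}$ be the ratio of the squared lengths. Put

$$R'=R_s\cup r^{-1}R_\ell .$$

This is a rescaling of $R^\vee$, and its set of long roots is $R_s$.

To show that different classes are inequivalent, and only for that, we also use Bieberbach's theorem [Bi]: every automorphism of a crystallographic group is conjugation by an affine map.

From now on $G=\Gamma(\Phi)$, with $\Phi$ irreducible.

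## 3. Comparing mirrors

**Lemma 1.** *The simplex groups contained in $G$ are exactly the groups $\Gamma(S/k,v)$, where $\Psi\subseteq\Phi$ is an irreducible subsystem, $v\in\Psi^*$, $k$ is a positive integer, and $S=\Psi$ or (if $\Psi$ has two lengths) $S=\Psi'$.*

*Proof.* We have $\Gamma(R,v)\subseteq G$ if and only if all the hyperplanes (1) are mirrors of $G$. For a given $\beta\in R$, this says that some positive multiple $\alpha=c\beta$ lies in $\Phi$ and that $(\alpha,v)+c\mathbb Z\subseteq\mathbb Z$. The last condition means that $c$ and $(\alpha,v)$ are integers. So the listed groups lie in $G$.

Conversely, suppose $\Gamma(R,v)\subseteq G$ with $R$ irreducible, and let $\Psi$ be the set of these roots $\alpha$. Then $v\in\Psi^*$. The group $W(R)$ preserves both $R$ and $\Phi$. Hence $\Psi$ is an irreducible root system with Weyl group $W(R)$, and $c$ is constant on Weyl group orbits.

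If $\Psi$ has one length, then $c$ is a constant $k$ and $R=\Psi/k$. Otherwise let $c=k$ on $\Psi_s$ and $c=h$ on $\Psi_\ell$. By irreducibility, $\Psi$ contains a long and a short root that are not orthogonal. The corresponding roots of $R$ make the same angle, so the ratio $rk^2/h^2$ of their squared lengths is $r$ or $1/r$. Thus $h=k$ or $h=rk$, that is, $R=\Psi/k$ or $R=\Psi'/k$. ∎

Every simplex group $H\subseteq G$ therefore comes with a chain

$$H=\Gamma(S/k,v)\ \subseteq\ \Gamma(S,v)\ \subseteq\ \Gamma(\Psi,v)=\Gamma(\Psi)\ \subseteq\ \Gamma(\Phi)=G.\tag{2}$$

The middle equality holds because $v\in\Psi^*$.

## 4. The irreducible subsystems

**Lemma 2.** *The proper irreducible subsystems $\Psi\subset\Phi$ are those in Table 2. Each is unique up to $O(\Phi)$.*

**Table 2.** The numerical columns are computed in §5.

| $\Phi$ | $\Psi$ | $w$ | $d$ | $d^\vee$ | $[\Gamma(\Phi):\Gamma(\Psi)]$ |
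|---|---|---|---|---|---|
| $B_n$, $n\ge3$ | $\Phi_\ell=D_n$ | 2 | 2 | 1 | 2 |
| $C_n$, $n\ge3$ | $\Phi_s=D_n$ | 2 | 1 | 2 | 4 |
| $G_2$ | $\Phi_\ell=A_2$ | 2 | 3 | 1 | 2 |
| $G_2$ | $\Phi_s=A_2$ | 2 | 1 | 3 | 6 |
| $F_4$ | $\Phi_\ell=D_4$ | 6 | 4 | 1 | 6 |
| $F_4$ | $\Phi_s=D_4$ | 6 | 1 | 4 | 24 |
| $F_4$ | $B_4$ | 3 | 2 | 1 | 3 |
| $F_4$ | $C_4$ | 3 | 1 | 2 | 6 |
| $E_7$ | $A_7$ | 72 | 2 | 2 | 144 |
| $E_8$ | $D_8$ | 135 | 2 | 2 | 270 |
| $E_8$ | $A_8$ | 1920 | 3 | 3 | 5760 |

*Proof.* **Suppose $\Phi$ has one length**, normalised to $\sqrt2$. The set $\Phi\setminus\Psi$ is invariant under $\pm W(\Psi)$. Each of its elements $\gamma$ satisfies

$$(\gamma,\gamma)=2,\qquad(\gamma,\alpha)\in\{0,\pm1\}\quad\text{for all }\alpha\in\Psi.$$

The system $\Psi$ is not $E_n$, since $E_n$ has more roots than $A_n$ or $D_n$. Two cases remain.

*Case $\Psi=A_n=\{e_i-e_j\}$, in the sum-zero hyperplane of $\mathbb R^{n+1}$.* The coordinates of $\gamma$ take exactly two values, which differ by 1. So $p$ of them equal $q/(p+q)$ and $q$ of them equal $-p/(p+q)$, where $p+q=n+1$. Now $(\gamma,\gamma)=2$ reads $pq/(p+q)=2$, or

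$$(p-2)(q-2)=4.$$

Hence $p=q=4$ or $\{p,q\}=\{3,6\}$. The possible $\gamma$ form a single orbit of $\pm W(\Psi)$, of size 70 for $n=7$ and 168 for $n=8$.

*Case $\Psi=D_n=\{\pm e_i\pm e_j\}$, $n\ge4$.* The conditions $\gamma_i\pm\gamma_j\in\{0,\pm1\}$ force $\gamma=\pm e_i$ or $\gamma=(\pm\frac12,\dots,\pm\frac12)$. Since $(\gamma,\gamma)=2$, the latter holds and $n=8$. These vectors form two orbits of size 128. Changing the sign of one coordinate preserves $\Psi$ and exchanges the orbits. Only one orbit can lie in $\Phi$, because two such vectors differing in one sign have inner product $3/2$.

In each case the type of $\Psi$ determines the pair $(\Phi,\Psi)$ up to isometry, which proves uniqueness. The root counts $56+70=126$, $72+168=240$ and $112+128=240$ identify $\Phi$ as $E_7$, $E_8$ and $E_8$. All three pairs occur, since deleting one node from the extended Dynkin diagram of $\Phi$ leaves the diagram of $\Psi$.

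**Suppose $\Phi$ has two lengths.** For $\Phi=B_n,C_n,F_4,G_2$, the pair $(\Phi_\ell,\Phi_s)$ has type

$$(D_n,nA_1),\quad(nA_1,D_n),\quad(D_4,D_4),\quad(A_2,A_2)$$

respectively, where $D_2=2A_1$ and $D_3=A_3$. If $\Psi$ has one length, it lies in $\Phi_\ell$ or $\Phi_s$. That system is then irreducible of type $A$ or $D$, so it equals $\Psi$ by the first part.

If $\Psi$ has two lengths, it has the same rank and the same ratio $r$ as $\Phi$, but fewer roots. Since $|B_n|=|C_n|$, this forces $\Phi=F_4$ and $\Psi=B_4$ or $C_4$. The usual coordinates

$$F_4=\{\pm e_i\pm e_j,\ \pm e_i\}\cup\{(\pm\tfrac12,\pm\tfrac12,\pm\tfrac12,\pm\tfrac12)\}\tag{3}$$

exhibit a $B_4$. Any $B_4$ contains all 24 long roots, and its short roots form one $W(\Phi_\ell)$-orbit. It is therefore determined by any one of its short roots. As $W(\Phi)$ is transitive on $\Phi_s$, all subsystems $B_4$ are conjugate. Passing to dual systems gives existence and uniqueness for $C_4$. ∎

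## 5. Proof of the theorem

### (a) Types and indices

The index of one crystallographic group in another is the index of their groups of linear parts times the index of their translation lattices. We apply this to the three inclusions in (2).

The first is the dilation by $k$ about the special point $v$. It has index $k^n$.

The second is proper only when $S=\Psi'$, and then the Weyl groups agree. The short roots of $(\Psi')^\vee$ are the long roots of $\Psi^\vee$. So the index is

$$[\mathbb Z\Psi^\vee:\mathbb Z(\Psi^\vee)_\ell]=2^{n-1},\ 2,\ 4,\ 3\qquad\text{for }\Psi=B_n,\ C_n,\ F_4,\ G_2.\tag{4}$$

The first two values come from $2\mathbb Z^n\subset\mathbb ZD_n\subset\mathbb Z^n$. In $F_4$ and $G_2$, the long roots form a copy of the short roots scaled by $\sqrt r$, so the index is $r^{n/2}$.

The third has index $wd^\vee$, where

$$w=[W(\Phi):W(\Psi)],\qquad d=[\mathbb Z\Phi:\mathbb Z\Psi]=[\Psi^*:\Phi^*],$$

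and $d^\vee$ is the value of $d$ for the dual pair $\Psi^\vee\subseteq\Phi^\vee$. The values of $d$ in Table 2 are found as follows.

- If $\Psi\supseteq\Phi_s$, which includes $C_4\subset F_4$, then $d=1$.
- If $\Psi=\Phi_\ell$, then $d$ is one of the lattice indices in (4).
- For $B_4\subset F_4$, the coordinates (3) give $d=2$.
- In the last three rows, $d^2$ is the ratio of the Cartan determinants: $8/2$, $4/1$ and $9/1$.

Multiplying the three indices gives Table 1, with one entry for each choice of $S$ up to $O(\Phi)$. By Lemma 1, every entry occurs for every $k$.

### (b) Equivalence classes

The type and index of $H$ determine the row of Table 1 and the integer $k$. The group $O(\Phi)$ normalises $G$, so by Lemma 2 we may fix $\Psi$ and $R=S/k$. It remains to compare the groups

$$H_v=\Gamma(R,v),\qquad v\in\Psi^*.$$

The special points of $H_v$ form the set $v+R^*$, and those of $G$ form $\Phi^*$. So $H_v$ shares a special point with $G$ exactly when $v$ lies in

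$$\Lambda=\Phi^*+R^*\subseteq\Psi^*.$$

*The groups $H_v$ with $v\in\Lambda$ are conjugate under isometries normalising $G$.* Indeed, $H_v$ depends only on $v$ modulo $R^*$, and translations by $\Phi^*$ normalise $G$.

*The same holds for the groups $H_v$ with $v\notin\Lambda$.* An element $g\in O(\Phi)\cap O(\Psi)$ conjugates $H_v$ to $H_{gv}$. So it suffices to show that $O(\Phi)\cap O(\Psi)$ is transitive on the nonzero elements of $\Psi^*/\Phi^*$, a group of order $d$. For $d\le3$, the maps $\pm1$ suffice. For $d=4$ we have $\Phi=F_4$ and $\Psi=\Phi_\ell$. In the coordinates (3),

$$\Phi^*=\{x\in\mathbb Z^4:\ x_1+x_2+x_3+x_4\text{ is even}\}.$$

The three nonzero classes are represented by the short roots $e_1$ and $(\frac12,\frac12,\frac12,\pm\frac12)$. The group $W(\Phi)$ preserves $\Psi$ and is transitive on short roots, as required.

*There are no further equivalences.* By Bieberbach's theorem, an automorphism of $G$ is induced by an affine map. This map takes the mirrors and chambers of a reflection subgroup to those of its image, and it preserves parallelism. So the automorphism preserves the type, the index, and the property of sharing a special point with $G$.

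Thus there is one class if $\Lambda=\Psi^*$, and there are two otherwise.

- If $S=\Psi$, then $\Lambda=\Phi^*+k\Psi^*$. This equals $\Psi^*$ exactly when $\gcd(k,d)=1$.
- If $S=\Psi'$, then $d=1$ and $\Lambda=\Psi^*$, unless $\Psi=B_4\subset F_4$. In that case $S=\{\pm e_i,\frac12(\pm e_i\pm e_j)\}$, so $S^*$ consists of the integer vectors whose four coordinates have equal parity. Hence $R^*=kS^*\subseteq\Phi^*$, and $\Lambda=\Phi^*\ne\Psi^*$ for every $k$.

This gives the fourth column of Table 1.

### (c) Chains

By (b), each inclusion in (L) or $(*)$ is determined up to equivalence by its two types and its index. It therefore suffices to match these data.

In (2), the first inclusion is a dilation. The second, if proper, is in the first line of (L), by (4). The third, if proper, is in (L) or is $(*)$, by Table 2, with two exceptions.

- If $\Phi=F_4$ and $\Psi=\Phi_\ell$, insert $\Gamma(B_4)$. This gives two steps from (L).
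- If $\Psi=\Phi_s$, insert $\Gamma(\Phi')$. The step $\Gamma(\Phi)\supset\Gamma(\Phi')$ is in (L). Since $\Psi$ is the set of long roots of $\Phi'$, the remaining inclusion has already been treated.

In both exceptions $S=\Psi$, so the chain has at most four steps.

This chain uses $(*)$ only when $\Psi=C_4\subset F_4$. Then $H$ has type $\tilde B_4$ and index $12k^4$, or type $\tilde C_4$ and index $6k^4$. In either case there is only one class. So any chain ending in the right type and index can be conjugated to end in $H$.

For $\tilde B_4$, use $\tilde F_4\supset\tilde F_4\supset\tilde B_4$, of index $4\cdot3$, followed by dilation by $k$.

For $\tilde C_4$ with $k$ even, use $\tilde F_4\supset\tilde F_4\supset\tilde B_4\supset\tilde C_4$, of index $4\cdot3\cdot8=6\cdot2^4$, followed by dilation by $k/2$.

For $\tilde C_4$ with $k$ odd, the step $(*)$ is unavoidable. The only step in (L) that reaches $\tilde C_4$ from another type has index 8, and 8 does not divide $6k^4$. ∎

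## 6. A planar counterexample to (II)

Tile the plane by unit equilateral triangles. Colour the vertices red, green and blue so that every tile has all three colours. Cut one tile along the altitude through its red vertex, and let $G$ be the reflection group of one half. Then $G$ has type $\tilde G_2$, and its special points are the red vertices.

An equilateral triangle of side 3 made of tiles has all three vertices of the same colour. Its reflection group is a subgroup of $G$ of type $\tilde A_2$ and index 18, and all its special points have that colour. A red triangle and a blue triangle therefore give inequivalent subgroups of the same type and index.

The example also locates a gap in the original proof. Lemma 17 of [FT] is used to move a dilation to the top of the chain. This can fail when the centre of the dilation is not special for $G$, as it does for the blue triangle. In (2) the dilation stays at the bottom, and no rearrangement is needed.

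## References

- [BdS] A. Borel and J. de Siebenthal, *Les sous-groupes fermés de rang maximum des groupes de Lie clos*, Comment. Math. Helv. 23 (1949), 200–221.
- [Bi] L. Bieberbach, *Über die Bewegungsgruppen der Euklidischen Räume II*, Math. Ann. 72 (1912), 400–412.
- [Bo] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres IV–VI*, Hermann, 1968.
- [CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.
- [DL] M. J. Dyer and G. I. Lehrer, *Reflection subgroups of finite and affine Weyl groups*, Trans. Amer. Math. Soc. 363 (2011), 5971–6005; arXiv:0909.0321.
- [Dy] E. B. Dynkin, *Semisimple subalgebras of semisimple Lie algebras*, Mat. Sbornik 30 (1952), 349–462.
- [FRT] A. Felikson, A. Retakh and P. Tumarkin, *Regular subalgebras of affine Kac–Moody algebras*, arXiv:0807.3986.
- [FT] A. Felikson and P. Tumarkin, *Reflection subgroups of Euclidean reflection groups*, arXiv:math/0402403.
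- [Ha] I. Habib, *Maximal root subsystems of affine reflection systems and duality*, arXiv:2411.08749.
- [Os] T. Oshima, *A classification of subsystems of a root system*, preprint, 2006.
- [RV] K. Roy and R. Venkatesh, *Maximal closed subroot systems of real affine root systems*, arXiv:1707.07981.
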